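# Approximation Algorithms for Node-Weighted TSP on Subcubic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Node-Weighted TSP, each visit to a vertex of an undirected graph has a price, and we look for a cheapest closed walk through all vertices. The problem lies between Graphic TSP and metric TSP. Even on graphs of maximum degree three, the best guarantee so far was the one for general metrics, which is below $3/2$ by about $10^{-34}$. We give a deterministic $13/9$-approximation for these graphs, relative to the subtour relaxation. The main tool is an extension of the $4/3$ bound of Mömke and Svensson to arbitrary edge costs. We prove it by counting the components of one even subgraph separately at every cost threshold.

For the 2-edge-connected spanning multisubgraph problem on the same instances, we obtain the ratio $4/3$. The published guarantee of Haddadan, Newman and Ravi is $17/12$.

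## 1 Introduction

In the traveling salesperson problem (TSP), we look for a cheapest closed walk through all vertices of a graph with nonnegative edge costs. Its approximability depends strongly on these costs. For unit costs, known as *Graphic TSP*, the best ratio is $89/64$ [8]. For arbitrary costs, it is about $3/2-10^{-34}$ [9, 13, 14].

We study the intermediate case in which the costs come from weights on the vertices. A *tour* of $G=(V,E)$ is a multiset $F$ of edges such that $(V,F)$ is connected and has even degrees. Graphs may have parallel edges, and we write $c(F)$ and $w(V)$ for sums of costs and weights.

> **Node-Weighted TSP**
>
> **Input:** A connected, undirected, loopless graph $G=(V,E)$ and weights $w\colon V\to\mathbb Q_{\ge0}$.
>
> **Find:** A tour of minimum cost, where an edge $uv$ costs $c(uv)=w(u)+w(v)$.

We measure tours against the subtour relaxation
$$
\mathrm{LP}(G)=\min\Big\{\sum_{e\in E}c(e)x_e \;:\; x\ge0,\ \ x(\delta(S))\ge2\ \text{ for all }\emptyset\ne S\subsetneq V\Big\}.
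$$
The Christofides–Serdyukov algorithm [4, 23] finds a tour of cost at most $\frac32\mathrm{LP}(G)$ [25]. Svensson [24] asked for a better ratio on node-weighted instances. The theorem of Karlin, Klein and Oveis Gharan [13] gives one, but its gain is tiny, and the much larger gains for Graphic TSP have not carried over.

The difficulty already appears on *subcubic* graphs, those of maximum degree three. For unit weights, Mömke and Svensson [18] achieve $4/3$ on this class. They start from the whole graph and save edges by deleting them during parity correction. Their analysis counts the edges that may be deleted. With weights, these edges can be almost free, so counting them no longer bounds the savings.

Haddadan, Newman and Ravi [10] studied node-weighted subcubic graphs and improved on $3/2$ in two cases. They obtain $7/5$ if the graph is cubic and 3-edge-connected. They also obtain an improvement if $\mathrm{LP}(G)$ exceeds the trivial bound $2w(V)$ by a constant factor. To our knowledge, nothing beyond the guarantee for general metrics was known for the whole class. Table 1 lists the relevant bounds.

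| Instances | Reference | Ratio |
|---|---|---|
| Arbitrary edge costs | Christofides, Serdyukov [4, 23] | $3/2$ |
| Arbitrary edge costs | Karlin et al., Gurvits et al. [9, 14] | about $3/2-10^{-34}$ |
| Unit weights, subcubic | Mömke, Svensson [18] | $4/3$ |
| Node weights, cubic, 3-edge-connected | Haddadan, Newman, Ravi [10] | $7/5$ |
| **Node weights, subcubic** | **This work** | **13/9** |

*Table 1: Guarantees relative to the subtour relaxation.*

Our main result covers all subcubic graphs and all nonnegative weights. It also tolerates vertices of higher degree if they are light. Define the *excess* of an instance by
$$
\mathrm{ex}(G)=\sum_{v\in V}w(v)\max\{\deg(v)-3,\,0\}.
$$

**Theorem 1.** *There is a deterministic polynomial-time algorithm for Node-Weighted TSP that returns a tour of cost at most $\frac{13}9\mathrm{LP}(G)+\frac89\mathrm{ex}(G)$. In particular, it is a $\frac{13}9$-approximation on subcubic graphs.*

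The algorithm has two stages. The first chooses a spanning tree and deletes some of the other edges. Deleting an edge of a 2-edge cut creates a bridge, so such an edge incurs a loss whether we keep it or not. We choose the tree so that its savings against the relaxation pay for all these losses.

The second stage turns the remaining graph into a tour, using the next theorem. Let $\mathrm{mst}(G)$ be the cost of a minimum spanning tree, let $V_3$ be the set of vertices of degree three, and let $\mu(v)$ be the least cost of an edge at $v$.

**Theorem 2.** *Given a connected bridgeless graph $G=(V,E)$ with arbitrary nonnegative edge costs $c$, one can compute in polynomial time a tour of cost at most*
$$
\frac23\,c(E)+\frac23\,\mathrm{mst}(G)-\frac13\sum_{v\in V_3}\mu(v).
$$

For a subcubic graph with unit costs, this is exactly the bound $\frac43|V|-\frac23$ of [18]. Our tour consists of an even subgraph and doubled edges that join its components. The cost of joining them is an integral, over all thresholds $\tau$, of a component count in the graph obtained by contracting the edges of cost at most $\tau$. We bound each count using an order of the vertices, and the order may change with $\tau$. A vertex $v$ of degree three stays uncontracted while $\tau<\mu(v)$. At each threshold, we obtain a saving at half of these vertices or more.

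The first stage also applies to the problem of finding a cheapest 2-edge-connected spanning multisubgraph, which has the same relaxation. The journal version of [10] gives the ratio $17/12$ for node-weighted subcubic graphs.

**Theorem 3.** *Given a connected node-weighted subcubic graph $G$, one can compute in polynomial time a 2-edge-connected spanning multisubgraph of cost at most $\frac43\mathrm{LP}(G)$.*

Three long paths with common ends show that the integrality gap for subcubic Node-Weighted TSP is at least $4/3$. We do not determine its exact value in $[4/3,13/9]$. A comparable improvement for node-weighted graphs of arbitrary degree also remains open.

### 1.1 Related Work

For Graphic TSP, Oveis Gharan, Saberi and Singh [20] first went below $3/2$. The ratio then fell to $1.461$ [18], $13/9$ [19], $7/5$ [22] and $89/64$ [8]. For subcubic graphs with unit weights, the ratios $7/5$ [2] and $4/3$ [18] were recently followed by $17/13$, measured against the optimum [26]. Boyd and Sebő [1] bound the integrality gap by $9/7$ for node-weighted cubic graphs that are 3-edge-connected and Hamiltonian. In directed graphs, node weights reduce to unit weights with an arbitrarily small loss [15]. We know of no such reduction for undirected graphs.

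Our proofs use several existing techniques. Haddadan, Newman and Ravi [10] combine a connected subgraph adapted to the 2-edge cuts with a tree augmentation theorem of Cheriyan, Jordán and Ravi [3]. Our first stage follows this plan, with a different treatment of the 2-edge cuts.

For unit costs, Dahlmeier, Luqué, Pabst and Vargas Koch [5] turn a removable pairing into a linear bound on the number of components of an even subgraph. They express an uncovered center through its degree and minimize the bound by a join computation. Section 3 uses this linearization at each threshold. The integral formula for the connection cost is standard and appears, for example, in Li's work on Path TSP [17].

## 2 A 13/9-Approximation on Subcubic Graphs

In this section we prove our main result. We use Theorem 2, whose proof in Section 3 is independent of this section.

**Theorem 1 (restated).** *There is a deterministic polynomial-time algorithm for Node-Weighted TSP that returns a tour of cost at most $\frac{13}9\mathrm{LP}(G)+\frac89\mathrm{ex}(G)$.*

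Write $\mathrm{Br}(H)$ for the set of bridges of a graph $H$, and $c(H)$ for the total cost of its edges. Let $K$ range over the components of $G-\mathrm{Br}(G)$. Every cut of $K$, viewed as an edge set, is a cut of $G$, and so is every single bridge. Hence
$$
\mathrm{LP}(G)\ \ge\ 2c(\mathrm{Br}(G))+\sum_K\mathrm{LP}(K).
$$
Moreover, $\sum_K\mathrm{ex}(K)\le\mathrm{ex}(G)$. Tours of the components and two copies of each bridge form a tour of $G$, and a component with one vertex costs nothing.

We may therefore assume that $G$ is bridgeless and has at least two vertices. We abbreviate $\mathrm{LP}(G)$ to $\mathrm{LP}$. For every vector $x$ we have $\sum_e c(e)x_e=\sum_v w(v)\,x(\delta(v))$, so
$$
2w(V)\le\mathrm{LP}\qquad\text{and}\qquad c(E)\le3w(V)+\mathrm{ex}(G). \tag{1}
$$

### 2.1 Description of the Algorithm

Call two edges *equivalent* if every cycle contains both or neither. A nonempty edge set is a cut exactly when it meets every cycle in an even number of edges. Thus two distinct edges are equivalent exactly when they form a cut.

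In each equivalence class, choose a most expensive edge $f$ as the *leader*. The other edges of the class are its *followers*, and we denote their set by $\mathrm{fol}(f)$. This set may be empty. Define the *penalty* of a leader by
$$
\pi(f)=\min\{c(f),\ c(\mathrm{fol}(f))\}.
$$
We call $f$ *protected* if $c(f)\le c(\mathrm{fol}(f))$.

Every cycle is a union of classes and so contains a leader. The followers therefore form a forest. Contracting this forest gives a graph $G'$, possibly with loops, whose edges are the leaders. Let $T$ consist of all followers and a minimum spanning tree of $G'$ for the costs $c-\pi$. Then $T$ is a spanning tree of $G$, and $N=E\setminus T$ contains only leaders. Split $N$ into the set $P$ of protected edges and the set $U$ of unprotected edges.

An edge $f\in N$ *covers* the edges on the path in $T$ between its ends. The following result is due to Cheriyan, Jordán and Ravi. Appendix A contains a short proof.

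**Proposition 4** (see [3])**.** *One can partition $N$ in polynomial time into sets $N_1,N_2,N_3$ such that every edge of $T$ covered by at least two edges of $N$ is covered by edges from two different sets.*

The algorithm tries deleting the unprotected edges of each set in turn.

> **Algorithm 1**
>
> 1. Compute the classes, the penalties and the tree $T$.
> 2. Partition $N$ into $N_1,N_2,N_3$ by Proposition 4.
> 3. For $i=1,2,3$, let $H_i=G-(N_i\cap U)$.
> 4. For $i=1,2,3$, apply Theorem 2 to each component of $H_i-\mathrm{Br}(H_i)$. Add two copies of $\mathrm{Br}(H_i)$ to obtain $F_i$.
> 5. Return the cheapest of $F_1,F_2,F_3$.

Each $H_i$ contains $T$ and is therefore connected, so each $F_i$ is a tour. All steps take polynomial time. The relaxation is needed only in the analysis.

### 2.2 Analysis

We first show that the relaxation pays for both the tree and the penalties of the edges outside it.

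**Lemma 5.** *We have $c(T)+\pi(N)\le\mathrm{LP}$.*

*Proof.* Let $x$ be an optimal solution of the relaxation. For each leader $f$, let $\xi_f$ be the least value of $x$ on its class.

A cut of $G'$ is a cut of $G$ that consists of leaders. Replacing a leader by another edge of its class amounts to taking the symmetric difference with a 2-edge cut, so the result is again a cut of $G$. Replace each leader by an edge of its class with least $x$-value. It follows that every cut of $G'$ has $\xi$-value at least $2$.

By the tree packing theorem of Tutte and Nash-Williams, a nonnegative vector with value at least $2$ on every cut dominates a convex combination of spanning trees (see [21, Chapters 50–51]). Let $t\le\xi$ be such a combination in $G'$. The choice of $T$ gives
$$
\begin{aligned}
c(T)+\pi(N)&=\sum_{f\text{ leader}}\big(c(\mathrm{fol}(f))+\pi(f)\big)+\sum_{f\in T\text{ leader}}\big(c(f)-\pi(f)\big)\\
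&\le\sum_{f\text{ leader}}\Big(c(\mathrm{fol}(f))+\pi(f)+t_f\big(c(f)-\pi(f)\big)\Big).
\end{aligned}\tag{2}
$$

Fix a class $C$ with leader $f$, and define $a\in[0,1]$ by $1-a=\min\{1,\xi_f\}$. Then $t_f\le1-a$. Since $c(f)-\pi(f)\ge0$, the term of $f$ in the last sum is at most
$$
c(\mathrm{fol}(f))+a\,\pi(f)+(1-a)c(f)\ \le\ (1+a)\,c(\mathrm{fol}(f))+(1-a)\,c(f).
$$

Let $g\in C$ satisfy $x_g=\xi_f$, so that $x_g\ge1-a$. Every other edge $e\in C$ has $x_e\ge1+a$. For $a=0$, this follows from $\xi_f\ge1$. For $a>0$, it follows from $x_g=1-a$ and the constraint for the cut $\{e,g\}$. As $c(g)\le c(f)$, we obtain
$$
\sum_{e\in C}c(e)x_e\ \ge\ (1+a)c(C)-2a\,c(g)\ \ge\ (1+a)\,c(\mathrm{fol}(f))+(1-a)\,c(f).
$$
Thus each term in (2) is at most the cost of $x$ on the corresponding class. Summing over the classes proves the lemma. ∎

Next we bound the average cost of the three subgraphs and of their bridges.

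**Lemma 6.** *We have*
$$
\frac13\sum_{i=1}^3c(H_i)=\frac23c(E)+\frac13c(T)+\frac13\pi(P)
\qquad\text{and}\qquad
\frac13\sum_{i=1}^3c(\mathrm{Br}(H_i))\le\frac13\pi(U).
$$

*Proof.* Each edge of $U$ is missing from exactly one of the three graphs, so their average cost is $c(E)-\frac13c(U)$. A protected edge has $c(f)=\pi(f)$, which gives $c(U)=c(E)-c(T)-\pi(P)$. This proves the equality.

A bridge $e$ of $H_i$ belongs to $T$, and all edges covering it lie in $N_i\cap U$. At least one edge $f$ covers $e$, because $G$ is bridgeless. By Proposition 4, there is no second one. The fundamental cut of $e$ in $G$ is therefore $\{e,f\}$, and $e\in\mathrm{fol}(f)$.

An unprotected edge has $c(\mathrm{fol}(f))=\pi(f)$. Hence $c(\mathrm{Br}(H_i))\le\pi(N_i\cap U)$, and the inequality follows by summing over $i$. ∎

Lemmas 5 and 6 hold for arbitrary nonnegative edge costs. The next lemma uses the node weights to evaluate the saving in Theorem 2.

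**Lemma 7.** *For $i=1,2,3$,*
$$
c(F_i)\le\frac13c(H_i)+\frac23c(T)+c(\mathrm{Br}(H_i))+\frac23w(V)+\frac23\mathrm{ex}(G).
$$

*Proof.* Let $K$ be a component of $H_i-\mathrm{Br}(H_i)$. Every edge at a vertex $v$ costs at least $w(v)$. For every integer $d\ge0$,
$$
\mathbf 1[d=3]\ \ge\ d-2-2\max\{d-3,0\}.
$$
Apply this with $d=\deg_K(v)$, multiply by $w(v)$, and sum over the vertices of $K$. With $V_3$ and $\mu$ taken in $K$, we get
$$
\sum_{v\in V_3}\mu(v)\ \ge\ c(K)-2w(V(K))-2\,\mathrm{ex}(K).
$$
The tree $T$ contains all bridges of $H_i$, and its edges inside $K$ form a spanning tree $T_K$ of $K$. Theorem 2 therefore gives a tour of $K$ of cost at most
$$
\frac13c(K)+\frac23c(T_K)+\frac23w(V(K))+\frac23\mathrm{ex}(K).
$$
Put $\beta=c(\mathrm{Br}(H_i))$. Summing over the components and adding the doubled bridges gives
$$
c(F_i)\le\frac13\big(c(H_i)-\beta\big)+\frac23\big(c(T)-\beta\big)+\frac23w(V)+\frac23\mathrm{ex}(G)+2\beta,
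$$
which is the claimed bound. ∎

*Proof of Theorem 1.* The returned tour $F$ costs at most the average of the three candidates. By Lemmas 6 and 7,
$$
c(F)\le\frac29c(E)+\frac79c(T)+\frac19\pi(P)+\frac13\pi(U)+\frac23w(V)+\frac23\mathrm{ex}(G).
$$
By Lemma 5, the terms containing $T$, $P$ and $U$ sum to at most $\frac79\mathrm{LP}$. The two inequalities in (1) now give
$$
c(F)\ \le\ \frac79\mathrm{LP}+\frac43w(V)+\frac89\mathrm{ex}(G)\ \le\ \frac{13}9\mathrm{LP}+\frac89\mathrm{ex}(G).\qquad∎
$$

## 3 Tours in Weighted Bridgeless Graphs

It remains to prove the bound used in step 4 of Algorithm 1. In this section, the degrees and the nonnegative edge costs are arbitrary.

**Theorem 2 (restated).** *Given a connected bridgeless graph $G=(V,E)$ with nonnegative edge costs $c$, one can compute in polynomial time a tour of cost at most $\frac23c(E)+\frac23\mathrm{mst}(G)-\frac13\sum_{v\in V_3}\mu(v)$.*

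### 3.1 Even Subgraphs

A set $Z\subseteq E$ is *even* if every vertex has even degree in $(V,Z)$. We write $\chi^Z$ for its incidence vector. For $A\subseteq E$, let $\mathrm{comp}(A)$ be the number of components of $(V,A)$, including isolated vertices. For $\tau\ge0$, let $E_\tau=\{e\in E: c(e)\le\tau\}$.

**Lemma 8.** *Let $Z\subseteq E$, and let $M$ be a cheapest edge set for which $(V,Z\cup M)$ is connected. Then*
$$
c(M)=\int_0^\infty\big(\mathrm{comp}(Z\cup E_\tau)-1\big)\,d\tau.
$$
*If $Z$ is even, then $Z$ together with two copies of $M$ is a tour.*

*Proof.* We may compute $M$ by Kruskal's algorithm, starting from $(V,Z)$. Once it has scanned $E_\tau$, its components are those of $(V,Z\cup E_\tau)$. Thus exactly $\mathrm{comp}(Z\cup E_\tau)-1$ edges of $M$ cost more than $\tau$. Integrating this count gives $c(M)$. Adding two copies of $M$ makes the graph connected and preserves all degree parities. ∎

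We will bound the cost of this tour by an affine function of $\chi^Z$. The following consequence of the Edmonds–Johnson theorem [6], which also underlies [18], then supplies a good even set. Its proof is in Appendix A.

**Proposition 9.** *Let $G$ be bridgeless, and let $z^*\in\mathbb R^E$ have all entries equal to $\frac23$. Given a rational affine function $\Phi\colon\mathbb R^E\to\mathbb R$, one can compute in polynomial time an even set $Z$ with $\Phi(\chi^Z)\le\Phi(z^*)$.*

### 3.2 Counting Components at Every Threshold

Given an order of the vertices of a graph, a *backward edge* of $v$ is an edge from $v$ to an earlier vertex. The next proof reads an $st$-numbering in both directions, as in the construction of independent spanning trees by Itai and Rodeh [12].

**Lemma 10.** *Let $H$ be a connected, bridgeless, loopless graph, and let $\Sigma$ be a set of vertices of degree three. One can order $V(H)$ in polynomial time so that every vertex except the first has a backward edge, and at least $|\Sigma|/2$ vertices of $\Sigma$ have two or more.*

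*Proof.* The claim is trivial for a single vertex. Otherwise choose a first vertex $r$, outside $\Sigma$ if possible.

Every block of $H$ is 2-connected or consists of at least two parallel edges. A vertex thus has degree at least two in each block that contains it. In particular, each vertex of $\Sigma$ lies in only one block.

Process the blocks outward from $r$. When we reach a block $B$, exactly one of its vertices, say $s$, has already been placed. Let $t$ be a neighbor of $s$ in $B$. The $st$-numbering theorem [7, 16] gives, in polynomial time, a numbering $s=v_1,v_2,\dots,v_q=t$ of $V(B)$ in which each $v_j$ with $1<j<q$ has both a lower and a higher neighbor. We append the new vertices in one of the two orders
$$
v_2,v_3,\dots,v_q\qquad\text{or}\qquad v_q,v_{q-1},\dots,v_2.
$$
In either order, every new vertex has a backward edge. For $t$, this is an edge to $s$.

Consider a new vertex $v\in\Sigma$. All three of its edges lie in $B$, and each is a backward edge of $v$ in at least one of the two orders. Hence $v$ has two or more backward edges in at least one order. We choose an order in which this holds for at least half of the new vertices of $\Sigma$.

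In total, at least $|\Sigma\setminus\{r\}|/2$ vertices of $\Sigma$ receive two or more backward edges. This proves the claim if $r\notin\Sigma$. If $r\in\Sigma$, then $\Sigma=V(H)$ and $H$ is cubic, so $|\Sigma|$ is even. An integer that is at least $(|\Sigma|-1)/2$ is then at least $|\Sigma|/2$. ∎

For $\tau\ge0$, put
$$
n_\tau=\mathrm{comp}(E_\tau)\qquad\text{and}\qquad\Sigma_\tau=\{v\in V_3:\mu(v)>\tau\}.
$$
We now apply the linearization of [5] to an order from Lemma 10.

**Lemma 11.** *For every $\tau\ge0$, one can compute in polynomial time an affine function $\varphi_\tau$, depending only on $G$ and $E_\tau$, such that*

1. *$\mathrm{comp}(Z\cup E_\tau)-1\le\varphi_\tau(\chi^Z)$ for every even set $Z$;*
2. *$\varphi_\tau(z^*)\le\frac13(n_\tau-1)-\frac16|\Sigma_\tau|$.*

*Proof.* Contract $E_\tau$ and delete loops to obtain a graph $G_\tau$ on $n_\tau$ vertices. Its cuts are cuts of $G$, so it is connected and bridgeless. No edge at a vertex of $\Sigma_\tau$ is contracted. Each such vertex therefore appears in $G_\tau$ with its three original edges.

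Order $V(G_\tau)$ by Lemma 10 with $\Sigma=\Sigma_\tau$. Let $C$ be the set of vertices of $\Sigma_\tau$ with at least two backward edges, and call them *centers*. Then $|C|\ge|\Sigma_\tau|/2$. Let $R$ contain all vertices of $G_\tau$ other than the centers and the first vertex. For each $q\in R$, fix a backward edge $e_q$. Define
$$
\varphi_\tau(z)=\sum_{q\in R}\big(1-z_{e_q}\big)+\sum_{v\in C}\Big(1-\frac12z(\delta(v))\Big).
$$

Let $Z$ be even. A center has degree $0$ or $2$ in $Z$, so every summand of $\varphi_\tau(\chi^Z)$ is $0$ or $1$.

The components of $(V,Z\cup E_\tau)$ correspond to the components formed by the edges of $Z$ in $G_\tau$. Take one that does not contain the first vertex, and let $q$ be its earliest vertex. No backward edge of $q$ belongs to $Z$. If $q\in R$, its summand is therefore $1$. If $q\in C$, then at most one edge at $q$ belongs to $Z$. By parity none does, and its summand is again $1$. Distinct components have distinct earliest vertices, which proves the first property.

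At $z^*$, each vertex of $R$ contributes $\frac13$, while each center contributes $1-\frac12\cdot3\cdot\frac23=0$. Thus $\varphi_\tau(z^*)=\frac13(n_\tau-1-|C|)$, and the second property follows. ∎

The orders for different thresholds need not be compatible, because each bound holds for every even set. We can therefore add the bounds before choosing $Z$.

*Proof of Theorem 2.* Define
$$
\Phi(z)=\sum_{e\in E}c(e)z_e+2\int_0^\infty\varphi_\tau(z)\,d\tau.
$$
The set $E_\tau$ changes at most $|E|$ times, and $\varphi_\tau=0$ once $E_\tau=E$. Hence $\Phi$ is affine, and we can compute its coefficients in polynomial time.

Choose $Z$ by Proposition 9 and complete it to a tour by Lemma 8. By the first property in Lemma 11, this tour costs at most $\Phi(\chi^Z)\le\Phi(z^*)$.

Lemma 8 with $Z=\emptyset$ and the definition of $\Sigma_\tau$ give
$$
\int_0^\infty(n_\tau-1)\,d\tau=\mathrm{mst}(G)\qquad\text{and}\qquad\int_0^\infty|\Sigma_\tau|\,d\tau=\sum_{v\in V_3}\mu(v).
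$$
The second property in Lemma 11 now yields
$$
\Phi(z^*)\le\frac23c(E)+\frac23\mathrm{mst}(G)-\frac13\sum_{v\in V_3}\mu(v).\qquad∎
$$

## 4 A 4/3-Approximation for 2-Edge-Connectivity

For 2-edge-connectivity, we only need steps 1–3 of Algorithm 1.

**Theorem 3 (restated).** *Given a connected node-weighted subcubic graph $G$, one can compute in polynomial time a 2-edge-connected spanning multisubgraph of cost at most $\frac43\mathrm{LP}(G)$.*

*Proof.* As in Section 2, we double the bridges of $G$ and treat the remaining components separately. So assume that $G$ is bridgeless and has at least two vertices.

Adding a second copy of each bridge to $H_i$ gives a 2-edge-connected spanning multigraph. We return the cheapest of the three. By Lemma 6, its cost is at most
$$
\frac23c(E)+\frac13\big(c(T)+\pi(N)\big).
$$
Since $\mathrm{ex}(G)=0$, the inequalities (1) give $c(E)\le\frac32\mathrm{LP}$. By Lemma 5, the cost is therefore at most $\mathrm{LP}+\frac13\mathrm{LP}$. ∎

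## A Proofs from Sections 2 and 3

*Proof of Proposition 4.* We use the top-down coloring method of Iglesias and Ravi [11]. Root $T$ anywhere. The *apex* of $f\in N$ is the highest vertex on its tree path. It divides the path into two *legs*, one of which may be empty. Process the edges of $N$ in nondecreasing order of apex depth, giving each one of three colors. A tree edge *sees* the colors of the processed edges that cover it.

Suppose $f$ is next, with apex $a$, and let $e$ lie on one of its legs. If an earlier edge $g$ covers $e$, then the apex of $g$ lies on the path from $e$ to the root and is no deeper than $a$. So $g$ also covers every edge between $e$ and $a$.

The sets of colors seen along a leg are therefore nested. In particular, all edges of one leg that see exactly one color see the same color. Forbid that color for $f$, if there is one. The two legs forbid at most two colors, so a color remains for $f$.

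By this rule, the second edge to cover any tree edge gets a different color from the first. The color classes form the required partition. ∎

*Proof of Proposition 9.* Even sets are the $\emptyset$-joins of $G$. By the results of Edmonds and Johnson [6] (see [21, Chapter 29]), any rational linear function can be minimized over them in polynomial time. Their convex hull consists of the vectors $z\in[0,1]^E$ that satisfy
$$
\sum_{e\in A}(1-z_e)+\sum_{e\in D\setminus A}z_e\ \ge\ 1
$$
for every cut $D$ and every $A\subseteq D$ of odd size.

At $z^*$, the left side equals $\frac13|A|+\frac23|D\setminus A|$. This is at least $1$ if $|A|\ge3$. If $|A|=1$, then $D\setminus A$ is nonempty because $G$ is bridgeless, and the value is again at least $1$. Thus $z^*$ lies in the convex hull, and an even set $Z$ minimizing $\Phi$ satisfies $\Phi(\chi^Z)\le\Phi(z^*)$. ∎
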